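\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
{\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}[section]}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title[Elementary bounds for quasilinear parabolic equations]{An elementary proof of the sharp
continuity and Lipschitz bounds for quasilinear parabolic equations on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Andrews--Clutterbuck theorem on the optimal modulus of continuity
for solutions of $u_t=\alpha(u')u''$, and of their criterion for Lipschitz bounds. The
coefficient is only assumed continuous and positive. An explicit barrier replaces the
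De~Giorgi--Nash theory, and the Lipschitz bound comes from the maximum principle at a single point.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper is about the smoothing of periodic solutions of
\begin{equation}\label{eq:flow}
u_t=\alpha(u')u'',
\end{equation}
where $\alpha$ is continuous and positive but may decay as the slope grows. Andrews and
Clutterbuck \cite{AC1} determined exactly how much smoothing occurs. Their main result, which they
summarize in the introduction to \cite{AC2}, says that a concave initial modulus of continuity
$\psi$ evolves into a modulus $\psi_+$ which is itself a classical solution of \eqref{eq:flow},
and that no smaller modulus will do. From this they deduce that the gradient is controlled by
oscillation and elapsed time precisely when
\[
B(p)=\int_0^p s\,\alpha(s)\,ds
\]
tends to infinity as $p\to\pm\infty$. Our purpose is to prove these statements, under the same
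hypotheses, by simpler means.

The argument of \cite{AC1} starts from Kruzhkov's idea \cite{Kr} of applying the maximum principle
to $u(y,t)-u(x,t)$. This step is short, and it is the one taken up in later work
\cite{AC2,An,Li}. We include it in a form which needs no matrices, but claim no new idea there.
Most of the work in \cite{AC1} comes afterwards. The regularity of $\psi_+$ uses Kruzhkov's
gradient estimate twice and the De~Giorgi--Nash theorem twice. Sharpness uses a quantitative
comparison of two approximating sequences, and a case analysis. The Lipschitz criterion then rests
on all of this together with a study of translating solutions.

Two observations remove most of that work. The first is that if $q_t=a(x,t)q''$, then
\[
D=(x_3-x_2)\,q(x_1,t)-(x_3-x_1)\,q(x_2,t)+(x_2-x_1)\,q(x_3,t)
\]
satisfies $D_t=\sum_i a(x_i,t)\,\partial_i^2D$ and vanishes when two of the points coincide. One
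explicit barrier for $D$ gives all the regularity we need. The resulting $C^{1,\beta}$ estimate is
classical \cite{Kr}. Determinants of this kind go back to Karlin and McGregor \cite{KM}, and
tripling of variables was used for semiconcavity by Ishii and Lions \cite{IL}, but we have not
seen this proof of the estimate elsewhere.

The second observation is that $B(u')'=u'u_t$. Hence at a spatial maximum of $tB(u')+Ku$ where
$u'\ne0$, the speed $u_t$ is known exactly: it is $-K/t$. In a few lines this leads to
\[
t\,B(u')\le M\,(M-|u|)\qquad\text{whenever }|u|\le M,
\]
which sharpens the bound $tB(u')\le M^2$ of \cite[Corollary 8]{AC1} and makes no use of $\psi_+$.
The method is Bernstein's. For graphical mean curvature flow, other combinations of gradient and
height were used by Evans and Spruck \cite{ES} and by Colding and Minicozzi \cite{CM}.

Section \ref{sec:estimate} contains the estimate on the modulus of continuity
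\cite[Theorem 2]{AC1}. In Section \ref{sec:sharp} we identify $\psi_+$ and show that it is optimal
\cite[Theorem 3, Corollary 6]{AC1}. In Section \ref{sec:lip}, which is independent of those two
results, we prove the Lipschitz criterion \cite[Corollary 9]{AC1}. The barrier for $D$ and the
construction of solutions are in Appendix \ref{sec:reg}. Apart from the maximum principle, the
only parabolic theory we quote is the existence of solutions when coefficient and data are smooth.
We do not treat the supplementary Theorems 7 and 10 of \cite{AC1}.

\section{The bound on the modulus of continuity}\label{sec:estimate}

Fix a period $L=2\ell$ and a time $T>0$. A function is \emph{regular} if it is continuous together
with its first time derivative and its first two space derivatives. By a \emph{solution} we mean a
function which is continuous for $t\ge0$, and is regular and satisfies \eqref{eq:flow} for $t>0$.
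A \emph{regular solution} is regular up to $t=0$. Periodic always means $L$-periodic in $x$.

\begin{definition}
A continuous function $\psi\ge0$ on $(0,\ell)$ is a \emph{modulus of continuity} for a periodic
function $f$ if
\[
f(c+z)-f(c-z)\le2\psi(z)\qquad\text{for all }c\in\RR,\ 0<z<\ell.
\]
\end{definition}

This agrees with the two-sided definition in \cite{AC1}, whose lower bound for a pair $(x,y)$ is
the upper bound for the pair $(y,x+L)$.

\begin{definition}
The class $\mathcal S_\psi$ consists of the continuous functions $\varphi\ge0$ on
$[0,\ell]\times[0,T]\setminus\{(0,0),(\ell,0)\}$ which are regular with
$\varphi_t\ge\alpha(\varphi')\varphi''$ on $(0,\ell)\times(0,T]$, and which satisfy
$\varphi(\cdot,0)\ge\psi$. The \emph{minimal supersolution} is
$\psi_+=\inf\{\varphi:\varphi\in\mathcal S_\psi\}$.
\end{definition}

\begin{theorem}\label{thm:modulus}
Suppose $u$ is a periodic solution on $\RR\times[0,T]$ and $u(\cdot,0)$ has modulus of continuity
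$\psi$. Then $u(\cdot,t)$ has modulus of continuity $\varphi(\cdot,t)$ for all
$\varphi\in\mathcal S_\psi$ and $0<t\le T$.
\end{theorem}

\begin{proof}
Let $w(c,z,t)=\frac12\big(u(c+z,t)-u(c-z,t)\big)$. Wherever $w_c=0$, both slopes $u'(c\pm z,t)$
equal $w_z$, and so $w_t=\alpha(w_z)w_{zz}$.

Suppose $w-\varphi-\eps t$ is positive somewhere, with $\eps>0$. Since $w$ is periodic in $c$ and
tends uniformly to zero as $z\to0$ or $\ell$, there is a positive maximum, necessarily with $t>0$.
At that point $w_c=0$, $w_z=\varphi'$ and $w_{zz}\le\varphi''$, so
\[
\varphi_t+\eps\le w_t=\alpha(\varphi')w_{zz}\le\alpha(\varphi')\varphi''\le\varphi_t.
\]
This is absurd, and therefore $w\le\varphi$.
\end{proof}

\section{Optimality of the bound}\label{sec:sharp}

We now need a supply of solutions. By Corollary \ref{cor:exist}, each periodic Lipschitz function
$f$ is the initial value of a unique periodic solution. This solution is the limit of its
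\emph{smooth approximants} $u_j$, which solve equations with smooth coefficients $\alpha_j$ and
start from mollifications of $f$.

\begin{theorem}\label{thm:sharp}
Let $\psi$ be positive and concave on $(0,\ell)$. Then $\psi_+$ is concave in $z$, and is the
restriction to $t\le T$ of a solution on $(0,\ell)\times[0,\infty)$ with initial value $\psi$.
That solution is the locally uniform limit of regular periodic solutions $v_k$ which are odd, are
concave on $[0,\ell]$, and have modulus of continuity $\psi$ at $t=0$.
\end{theorem}

\begin{proof}
For $k\ge2$ let $f_k$ be the odd periodic polygon with vertices $(i\ell/k,\psi(i\ell/k))$,
$0<i<k$, and $(0,0)$, $(\ell,0)$. It is concave on a neighbourhood of $[0,\ell]$, so its fine
mollifications are concave on $[0,\ell]$ and lie below $f_k\le\psi$ on $(0,\ell)$.

Let $\tilde v_k$ be the solution starting from $f_k$. Its smooth approximants $u_j$ are odd, and so
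vanish at $0$ and $\ell$. For large $j$ the function $g=\partial_tu_j$ solves
$g_t=(\alpha_j(u_j')g')'$, vanishes at $0$ and $\ell$, and is initially non-positive in between.
Hence $g\le0$ on $[0,\ell]$. It follows that $u_j$ is concave there and $0\le u_j\le\psi$, and the
same holds for $\tilde v_k$. Concavity also gives
\[
|u_j'(z,t)|\le\frac{\sup\psi}{\min\{z,\ell-z\}}.
\]

For each $k$ pick such an approximant, with $j\ge k$, which is within $1/k$ of $\tilde v_k$ for
$t\le k$. Lemma \ref{lem:compact} applies to these on $(0,\ell)$. So a subsequence of the
$\tilde v_k$ converges locally uniformly to a non-negative concave solution $v$ on
$(0,\ell)\times[0,\infty)$ with initial value $\psi$. The regular solutions
$v_k(x,t)=\tilde v_k(x,t+1/k)$ have the same limit. We show that $v=\psi_+$.

The slope of $v_k(\cdot,0)$ is a non-increasing function of the distance to $L\mathbb Z$. Its
integral over an interval of length $2z<L$ is therefore largest when the interval is centred at
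$0$, where it equals $2v_k(z,0)\le2\psi(z)$. Thus $v_k(\cdot,0)$ has modulus of continuity $\psi$.
Theorem \ref{thm:modulus}, with $c=0$, gives $v_k\le\psi_+$, and so $v\le\psi_+$.

For the reverse inequality we use the dilation from \cite{AC1}, but apply it only to the limit
$v$. For $\mu>1$ put
\[
\varphi(z,t)=\mu\,v\Big(\frac z\mu+\Big(1-\frac1\mu\Big)\frac\ell2,\ \frac t{\mu^2}\Big).
\]
This is a non-negative solution, continuous on $[0,\ell]\times[0,T]$, and by concavity
$\varphi(z,0)\ge\psi(z)+(\mu-1)\psi(\ell/2)\ge\psi(z)$. Hence $\varphi\in\mathcal S_\psi$ and
$\psi_+\le\varphi$. Letting $\mu\to1$ gives $\psi_+\le v$.
\end{proof}

\begin{corollary}\label{cor:sharp}
If $\psi$ is positive and concave, then for $0<z<\ell$ and $t>0$
\[
2\psi_+(z,t)=\sup\big\{u(c+z,t)-u(c-z,t)\big\},
\]
where the supremum is over $c\in\RR$ and all regular periodic solutions $u$ with initial modulus
of continuity $\psi$.
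\end{corollary}

\begin{proof}
Theorem \ref{thm:modulus} bounds the supremum by $2\psi_+(z,t)$, and this value is approached by
taking $u=v_k$ and $c=0$.
\end{proof}

\section{The criterion for a Lipschitz bound}\label{sec:lip}

Note that $B(0)=0$, and that $B(p)$ increases as $p$ moves away from $0$ in either direction. We
begin with an estimate which holds for every $\alpha$.

\begin{theorem}\label{thm:gradient}
If $u$ is a regular periodic solution with $|u(\cdot,0)|\le M$, then
\[
t\,B(u')\le M\,(M-|u|).
\]
\end{theorem}

\begin{proof}
The inequality passes to the limit from the smooth approximants, so we may assume that $\alpha$ and
$u$ are smooth. The maximum principle gives $|u|\le M$. Fix $K>M$ and let
\[
E=t\,B(u')+K|u|.
\]
It suffices to show that $E<K^2$. This is true at $t=0$, so consider a first time and a point at
which $E=K^2$. There $u'\ne0$, because $K|u|<K^2$. Also $u\ne0$, since otherwise $E$ would have a
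convex corner at a spatial maximum. Replacing $u$ by the solution $-u(-x,t)$ if necessary, we may
assume $u>0$. Near this point
\[
E'=u'\,(tu_t+K).
\]
So at the point itself $u_t=-K/t$, and $tu'u_t'=E''\le0$. Therefore
\[
0\le E_t=B(u')+\alpha(u')\,tu'u_t'+Ku_t\le B(u')-\frac{K^2}t=-\frac{Ku}t<0,
\]
a contradiction.
\end{proof}

When $B$ is bounded on one side, a steep front stays steep for a definite time. As in \cite{AC1}
the barrier is a translating solution with a vertical tangent. We place it under a sawtooth, so
that no boundary values have to be estimated.

\begin{theorem}\label{thm:front}
Suppose $B(+\infty)<\infty$, and let $M>0$. For each sufficiently small $t>0$ there are regular
periodic solutions with $|u|\le M$ for which $\max u'(\cdot,t)$ is arbitrarily large.
\end{theorem}

\begin{proof}
Put $m=M/\ell$ and $\kappa=\int_{-m}^\infty(s+m)\alpha(s)\,ds<\infty$. For $0<\eps<\ell$ let $f$ be
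the continuous periodic function which equals $M-mx$ on $[\eps,L-\eps]$ and is linear on
$[-\eps,\eps]$. Then $f$ is odd, $|f|\le M$, and $f(x)\ge M-mx$ for all $x\ge\eps$. The solution $u$
starting from $f$ is odd and satisfies $|u|\le M$.

Fix $V>0$. For $x>\eps$ define $p(x)$ by $\int_{p(x)}^\infty\alpha(s)\,ds=V(x-\eps)$ until $p$
reaches $-m$, and by $p=-m$ afterwards. Let
\[
b(x,t)=M-mx-\int_x^\infty\big(p(y)+m\big)\,dy-Vt\qquad(x\ge\eps).
\]
The substitution $s=p(y)$ shows that the integral equals $\kappa/V$ at $x=\eps$. We have $b'=p$ and
$\alpha(b')b''\in\{-V,0\}$, where $b''$ is taken from the right. Also $b(\cdot,0)\le f$.

We claim that $b\le u$. If not, then for some $\delta>0$ and $T>0$ the function $b-u-\delta t$ has
a positive maximum on $[\eps,\infty)\times[0,T]$, since $b\to-\infty$ as $x\to\infty$. At the
maximum $t>0$, and $x>\eps$ because $b'\to+\infty$ as $x\to\eps$. So $u'=b'$ and $u''\ge b''$ there.
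This gives $u_t\ge-V=b_t$, which contradicts $b_t-u_t\ge\delta$.

Taking $x=\eps$ and $V=\sqrt{\kappa/t}$, we obtain
\begin{equation}\label{eq:front}
u(\eps,t)\ge M-m\eps-2\sqrt{\kappa t}.
\end{equation}
Since $u(0,t)=0$, it follows that $\max u'(\cdot,t)\to\infty$ as $\eps\to0$ whenever
$0<t<M^2/(4\kappa)$. Moving the time origin forward by a small fixed amount makes these solutions
regular up to $t=0$.
\end{proof}

\begin{corollary}\label{cor:criterion}
There are constants $C(t,M)$, for $t,M>0$, such that $|u'(x,t)|\le C(t,M)$ for all regular periodic
solutions with $|u|\le M$, if and only if $B(+\infty)=B(-\infty)=\infty$. More precisely, an upper
bound for $u'$ is equivalent to $B(+\infty)=\infty$, and a lower bound to $B(-\infty)=\infty$.
\end{corollary}

\begin{proof}
For the upper bound, combine Theorems \ref{thm:gradient} and \ref{thm:front}. The reflection
$x\mapsto-x$ replaces $\alpha(p)$ and $B(p)$ by $\alpha(-p)$ and $B(-p)$, and gives the statement
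about the lower bound.
\end{proof}

\begin{remark}
The same dichotomy holds for $\psi_+$ when $\psi\equiv M$. Theorem \ref{thm:gradient}, applied to
the $v_k$, gives $tB(\psi_+')\le M^2$. If $B(+\infty)<\infty$, then \eqref{eq:front} and Theorem
\ref{thm:modulus} give $\psi_+(0+,t)\ge M-2\sqrt{\kappa t}$, so the initial jump persists.
\end{remark}

\begin{example}
For the curve-shortening flow, $\alpha(p)=(1+p^2)^{-1}$, and Theorem \ref{thm:gradient} reads
\[
1+(u')^2\le\exp\big(2M(M-|u|)/t\big).
\]
For $\alpha(p)=(1+p^2)^{-3/2}$ we have $B<1$, and there is no Lipschitz bound.
\end{example}

\appendix
\section{Regularity and existence for continuous coefficients}\label{sec:reg}

Write $\delta_hq(x,t)=\big(q(x+h,t)-q(x,t)\big)/h$. The following estimate requires no continuity of
the coefficient.

\begin{lemma}\label{lem:three}
Let $q$ be smooth on $[-2,2]\times[-1,0]$, with $|q|\le1$ and $q_t=a(x,t)q''$, where
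$0<\lambda\le a\le\Lambda$. Put $\beta=\lambda/(2\Lambda)$. Then
\[
|q'(0,0)-\delta_hq(0,0)|\le C(\lambda,\Lambda)\,h^\beta\qquad\text{for }0<h\le1.
\]
\end{lemma}

\begin{proof}
For $x_1\le x_2\le x_3$ write $r=x_2-x_1$, $s=x_3-x_2$ and $d=r+s$. On the compact set $G$ where
$|x_2|\le1$, $d\le1$ and $-1\le t\le0$, we compare
\[
D=s\,q(x_1,t)-d\,q(x_2,t)+r\,q(x_3,t)\qquad\text{with}\qquad W=N\,rs\,d^\beta+2d\,(x_2^2+d^2-t).
\]
If $rs=0$ then $D=0\le W$. If $|x_2|=1$, $d=1$ or $t=-1$, then $|D|\le2d\le W$.

At the remaining points of $G$ let $\mathcal L=\partial_t-\sum_ia(x_i,t)\partial_i^2$, where
$\partial_i=\partial/\partial x_i$. The coefficients $r,s,d$ are affine, and the one multiplying
$q(x_i,t)$ does not involve $x_i$, so $\mathcal LD=0$. Since $0<\beta<1$,
\[
\partial_1^2(rsd^\beta)\le2\beta s\,d^{\beta-1},\qquad
\partial_2^2(rsd^\beta)=-2d^\beta,\qquad
\partial_3^2(rsd^\beta)\le2\beta r\,d^{\beta-1}.
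\]
Hence $\mathcal L(rsd^\beta)\ge(2\lambda-2\beta\Lambda)d^\beta=\lambda d^\beta$, and
\[
\mathcal LW\ge N\lambda d^\beta-(2+28\Lambda)d>0\qquad\text{for }N=(3+28\Lambda)/\lambda.
\]
So $\pm D-W$ has no positive maximum, and $|D|\le W$ on $G$.

At $(x_1,x_2,x_3,t)=(0,h/2,h,0)$ we have $D=\frac12h^2(\delta_hq-\delta_{h/2}q)(0,0)$, which gives
\[
|\delta_hq-\delta_{h/2}q|(0,0)\le(N/2+5)\,h^\beta.
\]
Summing this over $h,h/2,h/4,\dots$ completes the proof.
\end{proof}

Fix smooth positive functions $\alpha_j$, each constant outside a compact set, which converge
locally uniformly to $\alpha$.

\begin{lemma}\label{lem:compact}
Let $I$ be an open interval, and for a sequence of indices $j\to\infty$ let $u_j$ be a smooth
solution of $\partial_tu_j=\alpha_j(u_j')u_j''$ on $I\times[0,\infty)$. Suppose $u_j(\cdot,0)$
converges locally uniformly, and the $u_j'$ are uniformly bounded on $J\times[0,\infty)$ for each
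compact $J\subset I$. Then a subsequence converges locally uniformly on $I\times[0,\infty)$ to a
solution of \eqref{eq:flow}, and $u_j'$, $u_j''$, $\partial_tu_j$ converge locally uniformly for
$t>0$.
\end{lemma}

\begin{proof}
Let $q_j=\int_0^{u_j'}\alpha_j(s)\,ds$, so that
\[
\partial_tu_j=q_j',\qquad\partial_tq_j=\alpha_j(u_j')\,q_j''.
\]
Over compact subsets of $I$ the $q_j$ are uniformly bounded, and $\alpha_j(u_j')$ lies between
positive constants. All error terms below are locally uniform and independent of $j$.

The mean of $u_j$ over $[x,x+h]$ differs from $u_j(x,t)$ by $O(h)$, and its time derivative is
$\delta_hq_j=O(1/h)$. So the $u_j$ are equicontinuous in $t$ as well as in $x$, and a subsequence
converges locally uniformly. On compact subsets of $I\times(0,\infty)$ we have, for small $h$,
\[
\partial_tu_j=\delta_hq_j+O(h^\beta),\qquad u_j'=\delta_hu_j+O(h).
\]
The first formula is Lemma \ref{lem:three} after rescaling. With $h$ fixed it bounds
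$\partial_tu_j$, hence $u_j''$, and this gives the second. The second formula shows that $u_j'$ is
locally uniformly Cauchy. Then so is $q_j$, then $\partial_tu_j$ by the first formula, and finally
$u_j''=\partial_tu_j/\alpha_j(u_j')$.
\end{proof}

We quote the following classical fact \cite[Chapter V, \S8]{LSU}: \emph{for each $j$ and each smooth
periodic initial function, the equation $u_t=\alpha_j(u')u''$ has a smooth periodic solution on
$\RR\times[0,\infty)$.} In one space variable this needs only Schauder theory, because the maximum
principle bounds $u'$ and $u_t$, and therefore $u''$.

\begin{corollary}\label{cor:exist}
Every periodic Lipschitz function $f$ is the initial value of a periodic solution $u$ of
\eqref{eq:flow} on $\RR\times[0,\infty)$, and $u$ is unique on each interval $[0,T]$. It is a limit,
as in Lemma \ref{lem:compact}, of smooth solutions $u_j$ starting from mollifications of $f$ by even
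non-negative kernels. Moreover $|u|\le\max|f|$, and if $f$ is odd then so are $u_j$ and $u$.
\end{corollary}

\begin{proof}
The maximum principle bounds $|u_j|$ by $\max|f|$ and $|u_j'|$ by the Lipschitz constant of $f$, so
Lemma \ref{lem:compact} gives existence. If $\tilde u$ is another periodic solution with the same
initial value and $\eps>0$, then at a positive maximum of $u-\tilde u-\eps t$ we would have
$\eps\le u_t-\tilde u_t=\alpha(u')(u''-\tilde u'')\le0$. So $u\le\tilde u$, and likewise
$\tilde u\le u$. Oddness follows from uniqueness, since $-u(-x,t)$ solves the same equation as $u$,
and similarly for $u_j$.
\end{proof}

\end{document}
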